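\documentclass[11pt, a4paper, reqno]{amsart}

\usepackage{amssymb}
\usepackage{hyperref}

\newcommand\FF{\mathbb{F}}
\newcommand\PP{\mathbb{P}}
\newcommand\Pone{{\PP^1}}
\newcommand\Ptwo{{\PP^2}}
\newcommand\Ga{\mathbb{G}_\mathrm{a}}
\newcommand\kbar{{\overline{k}}}
\newcommand\tA[1]{{\mathbf A}_{#1}}
\newcommand\tD[1]{{\mathbf D}_{#1}}
\newcommand\tE[1]{{\mathbf E}_{#1}}

\DeclareMathOperator\Bl{Bl}
\DeclareMathOperator\PGL{PGL}
\DeclareMathOperator\Div{div}

\newtheorem*{theorem*}{Theorem}
\newtheorem{lemma}{Lemma}

\begin{document}

\title[Del Pezzo surfaces with few lines]{Del Pezzo surfaces with few lines
  and equivariant compactifications}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
  We show that a possibly singular del Pezzo surface of degree $d$ over a field
  of characteristic $0$ is an equivariant compactification of $\Ga^2$ exactly
  when it has a non-singular rational point and at most $d-3$ lines. This gives
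  a short proof of the classification of these surfaces due to Derenthal and
  Loughran.
\end{abstract}

\maketitle

\section{Introduction}

Manin's conjecture \cite{FMT} describes the growth of the number of rational
points of bounded height on Fano varieties over number fields. Chambert-Loir
and Tschinkel \cite{CLT} established it for equivariant compactifications of
vector groups. Before counting points on a given del Pezzo surface, it is
therefore useful to have a quick test for whether their result applies.

We use the terminology of \cite{DL}. A \emph{generalised del Pezzo surface} is
a non-singular projective surface $S$ such that $-K_S$ is nef and the
\emph{degree} $d=K_S^2$ is positive. If $S$ has $(-2)$-curves, contracting them
gives a \emph{singular del Pezzo surface}, which has
$\mathbf{ADE}$-singularities and minimal desingularisation $S$. For either
surface, the \emph{number of lines} $N$ is the number of $(-1)$-curves on $S$
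over an algebraic closure of the ground field.

The aim of this note is a short proof of the following result. The equivalence
of (a) and (c) is the main theorem of Derenthal and Loughran \cite{DL}. The
simplification comes from passing through (b), which we have not found in the
literature.

\begin{theorem*}
  Let $k$ be a field of characteristic $0$. For a generalised or singular del
  Pezzo surface $S$ over $k$, of degree $d$ and with $N$ lines, the following
  are equivalent.
  \begin{enumerate}
  \item[(a)] $S$ is an equivariant compactification of $\Ga^2$ over $k$.
  \item[(b)] $S$ has a non-singular $k$-rational point, and $N \le d-3$.
  \item[(c)] $S$ appears in this list:
    \begin{itemize}
    \item forms of $\Ptwo$, $\Pone\times\Pone$, the Hirzebruch surface $\FF_2$
      or the quadric cone that have a non-singular $k$-rational point;
    \item all forms of $\Bl_1\Ptwo$ and $\Bl_2\Ptwo$;
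    \item type $\tA1$ in degree $7$;
    \item types $\tA1$ (with $3$ lines), $2\tA1$, $\tA2$ and $\tA2+\tA1$ in
      degree $6$;
    \item types $\tA3$ and $\tA4$ in degree $5$;
    \item type $\tD5$ in degree $4$.
    \end{itemize}
  \end{enumerate}
\end{theorem*}

Table~\ref{tab:lines} recalls the classical numbers of lines, which translate
between (b) and (c).

\begin{table}[ht]
  \centering
  \renewcommand{\arraystretch}{1.2}
  \begin{tabular}{|c||l|l|}
    \hline
    $d$ & types with $N \le d-3$ & types with $N > d-3$\\
    \hline\hline
    7 & $\Bl_2\Ptwo$ (3), $\tA1$ (2) & --\\
    \hline
    6 & $\tA1$ (3), $2\tA1$ (2), & $\Bl_3\Ptwo$ (6), $\tA1$ (4)\\
      & $\tA2$ (2), $\tA2+\tA1$ (1) & \\
    \hline
    5 & $\tA3$ (2), $\tA4$ (1) & $\Bl_4\Ptwo$ (10), $\tA1$ (7), $2\tA1$ (5),\\
      & & $\tA2$ (4), $\tA2+\tA1$ (3)\\
    \hline
    4 & $\tD5$ (1) & $\Bl_5\Ptwo$ (16), $\tA1$ (12), $2\tA1$ (9 or 8),\\
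      & & $\tA2$ (8), $3\tA1$ (6), $\tA2+\tA1$ (6),\\
      & & $\tA3$ (5 or 4), $4\tA1$ (4), $\tA2+2\tA1$ (4),\\
      & & $\tA3+\tA1$ (3), $\tA4$ (3),\\
      & & $\tD4$ (2), $\tA3+2\tA1$ (2)\\
    \hline
  \end{tabular}
  \smallskip
  \caption{All types of degree $4$ to $7$, with $N$ in brackets
    \cite[Sections~6 and~8]{CT}.}
  \label{tab:lines}
\end{table}

The proof in \cite{DL} extracts a list of candidates from the classification of
del Pezzo surfaces in all degrees. It then uses uniqueness theorems for these
candidates and the classification of $\Ga^2$-structures on $\Ptwo$, decides
five borderline cases individually, and treats the forms over $k$ type by type.
Over algebraically closed fields, the result can now also be read off from the
much larger classifications of connected automorphism groups by Cheltsov and
Prokhorov \cite{CP} and by Martin and Stadlmayr \cite{MS}. There is related
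work of Mondal \cite{Mon} on surfaces of Picard number one, of Dubouloz,
Kishimoto and Montero \cite{DKM} on quintics, and of Perepechko \cite{Per} on
actions with finitely many orbits.

Here, one anticanonical divisor excludes all unwanted types at once
(Lemma~\ref{lem:bound}). These include $\tD4$ in degree $4$ and $\tE6$ in
degree $3$, which need separate computations in \cite{DL}. Conversely, the
inequality $N \le d-3$ leads directly to an action over $\kbar$
(Lemma~\ref{lem:existence}), and a single argument descends to $k$ in all
degrees $d \le 7$ (Lemma~\ref{lem:descent}). We need no equations or uniqueness
statements for the surfaces, no classification of actions, and no list of types
in degree at most $3$.

Section~\ref{sec:preliminaries} collects standard facts.
Section~\ref{sec:strategy} explains how to lift actions from $\Ptwo$, and
Section~\ref{sec:proof} proves the theorem. Section~\ref{sec:example}
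illustrates the argument on one surface.

\medskip

\noindent\textbf{Earlier ideas used here:} The section
$\partial_x\wedge\partial_y$ and its vanishing along the boundary come from
Hassett and Tschinkel \cite[Theorem~2.7]{HT}, and the two actions on $\Ptwo$
that occur below are those of \cite[Proposition~3.2]{HT}. Divisors of linear
forms on the group play a central role in \cite{CLT}. From \cite{DL} we take
the observation that negative curves lie in the boundary, the plan of lifting
actions from $\Ptwo$, and the reduction of degree $8$ to degree $7$.
Stabilisers of infinitely near points are used systematically in \cite{MS}. The
solvability of the connected automorphism group for $d \le 7$ is noted in
\cite[Section~2]{CP}.

\section{Preliminaries}\label{sec:preliminaries}

Throughout, $k$ has characteristic $0$ and $\kbar$ is an algebraic closure. A
\emph{form} of a surface is a surface that becomes isomorphic to it over
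$\kbar$.

The following facts about a generalised del Pezzo surface $S$ over $\kbar$ are
classical; see \cite{Dem} or \cite[Section~0]{CT}. Every irreducible curve of
negative self-intersection on $S$ is a $(-1)$-curve or a $(-2)$-curve. Unless
$S$ is $\Pone\times\Pone$ or $\FF_2$, it arises from $\Ptwo$ by $9-d$
successive blow-ups of points, none of which lies on a $(-2)$-curve. In
particular, $N \ge 1$ if $d \le 7$. If $d \ge 2$, blowing up a point of $S$
outside the $(-2)$-curves gives a generalised del Pezzo surface of degree
$d-1$. The \emph{type} of $S$ is its configuration of negative curves. It is
named after the Dynkin diagram of the $(-2)$-curves, together with $N$ where
necessary.

\medskip

Let a connected algebraic group $G$ act on a normal projective surface $X$ over
$k$. We use three general properties.
\begin{enumerate}
\item[(G1)] The action lifts to the blow-up of any invariant closed subscheme,
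  by the universal property of blowing up.
\item[(G2)] If $X \to Y$ is a birational morphism to a normal projective
  surface, there is a unique action on $Y$ that makes it equivariant. This is a
  case of Blanchard's lemma \cite[Theorem~7.2.1]{Bri}.
\item[(G3)] If $X$ is non-singular, every irreducible curve
  $E \subset X_\kbar$ with $E^2<0$ is invariant, since $gE \cdot E = E^2 < 0$
  for all $g \in G(\kbar)$.
\end{enumerate}

We call $X$ an \emph{equivariant compactification of $\Ga^2$}, or a
\emph{$\Ga^2$-variety}, over $k$ if it contains $\Ga^2$ as a dense open subset
over $k$ in such a way that the translations extend to an action on $X$. A
standard argument allows us to relax this condition.

\begin{lemma}\label{lem:unipotent}
  Suppose that a unipotent group $U$ over $k$ acts on $X$ and has a dense orbit
  over $\kbar$. Then $X$ is a $\Ga^2$-variety over $k$.
\end{lemma}

\begin{proof}
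  After dividing by the kernel of the action, we may view the Lie algebra
  $\mathfrak u$ of $U$ as a nilpotent Lie algebra of vector fields on $X$. In
  characteristic $0$, having a dense orbit means that these fields span the
  tangent space at the generic point. Choose $\xi \ne 0$ in the centre of
  $\mathfrak u$, and then $\eta \in \mathfrak u$ with $\xi\wedge\eta \ne 0$.
  As $\xi$ and $\eta$ commute, $\exp(k\xi+k\eta)$ defines a subgroup of $U$
  isomorphic to $\Ga^2$ over $k$, and this subgroup still has a dense orbit.

  That orbit is open and unique, hence defined over $k$. Its stabilisers are
  finite subgroups of $\Ga^2$, hence trivial. So it is a $\Ga^2$-torsor, and it
  is trivial because $H^1(k,\Ga)=0$.
\end{proof}

The minimal desingularisation of a surface with $\mathbf{ADE}$-singularities is
obtained by repeatedly blowing up the reduced singular locus. By (G1), (G2) and
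Lemma~\ref{lem:unipotent}, a singular del Pezzo surface is therefore a
$\Ga^2$-variety over $k$ exactly when its minimal desingularisation is one.

\section{Strategy}\label{sec:strategy}

To bound $N$ on a $\Ga^2$-variety, we will write down an anticanonical divisor
that contains all lines and a further curve of anticanonical degree at least
$3$. For the converse, we will record the centres of a blow-up $S \to \Ptwo$ in
a finite subscheme $Z \subset \Ptwo$ and look for an action that preserves $Z$.
This section prepares the second step, over $\kbar$.

Let $S$ be a generalised del Pezzo surface of degree $d \le 7$, and fix a
composition $\pi\colon S \to \Ptwo$ of $r=9-d \ge 2$ blow-ups. Suppose that
$n_p \ge 1$ of the centres lie over a point $p \in \Ptwo$. Since centres avoid
$(-2)$-curves, each one after the first lies on the most recent exceptional
curve over $p$ and on no earlier one. So $\pi^{-1}(p)$ is a chain that ends in
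a $(-1)$-curve. A curve germ transversal to this $(-1)$-curve at a general
point maps to a smooth germ $\Gamma_p$ at $p$ whose strict transforms pass
through all $n_p$ centres.

Let $Z \subset \Ptwo$ be the union of the divisors $n_p\, p \subset \Gamma_p$.
It has length $r$. In local coordinates $u,f$ at $p$ with $\Gamma_p=\{f=0\}$,
its ideal is $(f,u^{n_p})$.

For a line $\ell \subset \Ptwo$, let $m_p=\min\{n_p,(\ell\cdot\Gamma_p)_p\}$ be
the length of $Z \cap \ell$ at $p$. This is the number of centres over $p$ that
lie on strict transforms of $\ell$. The strict transform of $\ell$ on $S$ thus
has self-intersection $1-\sum_p m_p$, so $Z\cap\ell$ has length at most $3$. We
call $\ell$ a \emph{secant} if this length is exactly $2$; then $\ell$ gives a
$(-1)$-curve on $S$. If $Z$ has $s$ points and $t$ secants, it follows that
\begin{equation}\label{eq:count}
  s+t \le N.
\end{equation}

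\begin{lemma}\label{lem:lift}
  Any action of $\Ga^2$ on $\Ptwo$ that preserves $Z$ lifts to $S$.
\end{lemma}

\begin{proof}
  The group is connected, so it fixes the first centre $p$, and the action
  lifts to the blow-up of $p$ by (G1). There the ideal $(f,u^{n_p})$ becomes
  $u\cdot(f/u,u^{n_p-1})$. In other words, the ideal of $Z$ pulls back to the
  ideal of the exceptional curve times the ideal of the subscheme $Z'$ attached
  to the remaining centres. Hence $Z'$ is invariant, and we repeat the
  argument.
\end{proof}

\begin{lemma}\label{lem:translations}
  Let $\ell \subset \Ptwo$ be a line such that
  \begin{equation}\label{eq:contact}
    n_p \le 2m_p-1 \quad\text{for all } p \in Z.
  \end{equation}
  Then the translations of the affine plane $\Ptwo\setminus\ell$ preserve $Z$.
\end{lemma}

\begin{proof}
  Fix $p \in Z$ and write $m=m_p$, $n=n_p$. By \eqref{eq:contact}, we have
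  $p\in\ell$. Choose coordinates with $\ell=\{x_0=0\}$ and $p=(0:0:1)$, and put
  $u=x_1/x_2$, $w=x_0/x_2$. The ideal of $Z$ at $p$ has the form
  \begin{equation}\label{eq:ideal}
    I=(w-\varphi(u),\,u^n), \qquad \varphi \in u^m\,\kbar[u].
  \end{equation}
  Indeed, if $m=1$ then $n=1$ and we take $\varphi=0$, while if $m \ge 2$ then
  $\Gamma_p$ is tangent to $\ell$ with contact of order at least $m$.

  We compute modulo $I$. Since $u^{2m-1}=0$ and $w\in(u^m)$, we have
  $w^2=u^{m-1}w=0$. The translation by $(a,b)$ therefore takes $u$ and $w$ to
  \[
    \tilde u=\frac{u+aw}{1+bw}=u+(a-bu)w, \qquad \tilde w=\frac{w}{1+bw}=w.
  \]
  Now $\tilde u^n=0$ because $\tilde u\in(u)$, and
  $\varphi(\tilde u)=\varphi(u)+(a-bu)\varphi'(u)w=\varphi(u)=\tilde w$. So $I$
  is preserved.
\end{proof}

\section{Proof of the main result}\label{sec:proof}

In the next three lemmas, $S$ is a generalised del Pezzo surface over $k$ of
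degree $d$ with $N$ lines.

\begin{lemma}\label{lem:bound}
  If $S$ is a $\Ga^2$-variety, then $N \le d-3$.
\end{lemma}

\begin{proof}
  We work over $\kbar$. The boundary $S\setminus\Ga^2$ contains only finitely
  many one-dimensional orbits. As the group is commutative, all points of such
  an orbit have the same one-dimensional stabiliser. Choose linear coordinates
  $x,y$ on $\Ga^2$ such that the subgroup $H=\{x=0\}$ lies in none of these
  stabilisers. Then every point of $S$ fixed by $H$ is fixed by $\Ga^2$.

  The action extends $\partial_x$ and $\partial_y$ to regular vector fields on
  $S$, so $\sigma=\partial_x\wedge\partial_y$ is an anticanonical section. Let
  $C$ be the closure of $H$ in $S$. We claim that
  \begin{equation}\label{eq:claims}
    \Div(x\sigma)=C+\sum_E b_E E \ \text{ with all } b_E \ge 1,
    \qquad\text{and}\qquad -K_S\cdot C \ge 3,
  \end{equation}
  where $E$ runs through all irreducible curves in the boundary.

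  Both vector fields are tangent to such a curve $E$, so $\sigma$ vanishes
  along $E$. This gives $b_E \ge 1$ unless $x$ has a pole along $E$, say of
  order $e \ge 1$. In that case, take local coordinates $u,w$ at a general
  point of $E$ with $E=\{w=0\}$, and write
  $\sigma=g\,\partial_w\wedge\partial_u$. Evaluating the two expressions for
  $\sigma$ on $dx\wedge du$ gives
  \[
    \partial_y u = g\,\partial_w x.
  \]
  The left-hand side is regular, and $\partial_w x$ has a pole of order exactly
  $e+1$ along $E$. So $g$ vanishes to order at least $e+1$, and again
  $b_E \ge 1$.

  Next, let $\nu\colon\Pone\to S$ extend the map $y\mapsto(0,y)$. It is
  $H$-equivariant and birational onto $C$. The point $\nu(\infty)$ is fixed by
  $H$, hence by $\Ga^2$, so the section $\nu^*\partial_x$ of $\nu^*T_S$
  vanishes at $\infty$. The section $\nu^*\partial_y$ is the image under $d\nu$
  of the vector field $d/dy$ on $\Pone$, which has a double zero at $\infty$.
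  Thus the non-zero section $\nu^*\sigma$ vanishes to order at least $3$ at
  $\infty$. This proves \eqref{eq:claims}.

  By (G3), each of the $N$ lines is a boundary curve $E$, and it satisfies
  $-K_S\cdot E=1$. Since $-K_S$ is nef, we conclude that
  \[
    d=-K_S\cdot\Div(x\sigma)\ge 3+N. \qedhere
  \]
\end{proof}

\begin{lemma}\label{lem:existence}
  If $d \le 7$ and $N \le d-3$, then $S_\kbar$ is a $\Ga^2$-variety.
\end{lemma}

\begin{proof}
  In the notation of Section~\ref{sec:strategy}, we have $d-3=6-r$, so
  \eqref{eq:count} gives
  \begin{equation}\label{eq:six}
    r+s+t \le 6.
  \end{equation}
  By Lemma~\ref{lem:lift}, we need an action of $\Ga^2$ on $\Ptwo$ that has a
  dense orbit and preserves $Z$. With one exception, we will find a line $\ell$
  satisfying \eqref{eq:contact}, so that Lemma~\ref{lem:translations} provides
  it.
  \begin{itemize}
  \item \emph{$Z$ has at least two points:} Let $\ell$ join two of them. If
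    $Z\subset\ell$, then $m_p=n_p$ for all $p$ and \eqref{eq:contact} holds.
    Otherwise, \eqref{eq:six} leaves two possibilities: $r=3$ and $\ell$ is the
    only secant, or $r=4$ and there is no secant. In both, $s=2$ and
    $Z\cap\ell$ has length $r-1$. So $m_p \ge 1$ and $n_p \le m_p+1$ at both
    points, and \eqref{eq:contact} can fail only if $(m_p,n_p)=(1,2)$. But then
    the tangent line of $\Gamma_p$ differs from $\ell$ and so misses the other
    point. It would be a secant other than $\ell$, which is impossible.

  \item \emph{$Z$ has a single point $p$:} Let $\ell$ be the tangent line of
    $\Gamma_p$, so that $m_p\in\{2,3\}$. By \eqref{eq:six}, we have
    $n_p=r \le 5$, and even $n_p \le 4$ if $m_p=2$, since $\ell$ is then a
    secant. Hence \eqref{eq:contact} holds unless $(m_p,n_p)=(2,4)$.
  \end{itemize}

  In the exceptional case, the ideal of $Z$ is $(w-\alpha u^2-\beta u^3,u^4)$
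  with $\alpha\ne0$, in coordinates as in \eqref{eq:ideal}. Put
  $\gamma=\beta/\alpha$. The coprime quadratic forms $x_0^2$ and
  $Q=x_0x_2-\alpha x_1^2-\gamma x_0x_1$ vanish on $Z$, so they cut out $Z$ by
  B\'ezout's theorem. With $x=x_1/x_0$ and $y=x_2/x_0$, let $\Ga^2$ act on
  $\Ptwo\setminus\ell$ by translating the coordinates $x$ and
  $Q/x_0^2=y-\alpha x^2-\gamma x$. Explicitly,
  \[
    (x,y)\mapsto(x+a,\ y+2\alpha ax+\alpha a^2+\gamma a+b).
  \]
  These maps are affine linear, so the action extends to $\Ptwo$. It fixes
  $x_0^2$ and takes $Q$ to $Q+bx_0^2$, so it preserves $Z$.
\end{proof}

The morphism $\pi$ and the action just constructed need not be defined over
$k$. We deal with this by passing to a unipotent group that is canonically
attached to $S$. No rational point has to be assumed.

\begin{lemma}\label{lem:descent}
  If $d \le 7$ and $N \le d-3$, then $S$ is a $\Ga^2$-variety over $k$.
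\end{lemma}

\begin{proof}
  Let $A$ be the identity component of the automorphism group scheme of $S$. It
  is a connected algebraic group over $k$ whose formation commutes with field
  extensions \cite{MO}. By (G2), the morphism $\pi\colon S_\kbar\to\Ptwo$
  embeds $A_\kbar$ in $\PGL_3$.

  As $r \ge 2$, some line $\ell$ meets $Z$ in length at least $2$. Choose
  $p\in Z\cap\ell$. Both $p$ and $\ell$ are images of negative curves, so
  $A_\kbar$ preserves them by (G3). Thus $A_\kbar$ is a group of triangular
  matrices, and its unipotent elements form a closed subgroup $U$. Galois
  conjugates of unipotent elements of $A(\kbar)$ are unipotent, so $U$ is
  defined over $k$. The action from Lemma~\ref{lem:existence} factors through
  $U_\kbar$, which therefore has a dense orbit. Now apply
  Lemma~\ref{lem:unipotent}.
\end{proof}

\begin{proof}[Proof of the theorem]
  Assume (a). The origin of $\Ga^2$ is a non-singular $k$-point of $S$, and
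  Lemma~\ref{lem:bound}, applied to the minimal desingularisation, gives
  $N \le d-3$. This is (b).

  Assume (b). If $d \ge 8$, then $S$ is a form of $\Ptwo$, $\Pone\times\Pone$,
  $\FF_2$, the quadric cone or $\Bl_1\Ptwo$. If $d \le 7$, then $N \ge 1$
  forces $d \ge 4$, and $S$ belongs to the left-hand list in
  Table~\ref{tab:lines}. In both cases (c) holds.

  Assume (c). To prove (a), we may replace $S$ by its minimal
  desingularisation. If $d \le 7$, then $N \le d-3$ by Table~\ref{tab:lines},
  and Lemma~\ref{lem:descent} applies.

  Let $d \ge 8$. Then $S$ has a $k$-point $p$. This is part of (c), except for
  forms of $\Bl_1\Ptwo$. On those, the unique line is a curve of genus $0$ over
  $k$ on which $-K_S$ has degree $1$, so it is $\Pone$ over $k$. If $S$ is a
  form of $\FF_2$, the fibre of the ruling through $p$ is defined over $k$ and
  has a $k$-point. It is thus $\Pone$ over $k$, and we can move $p$ along it,
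  off the $(-2)$-curve.

  Blow up $p$ and, if $d=9$, also a $k$-point of the exceptional curve. The
  result is a generalised del Pezzo surface of degree $7$ over $k$. It has at
  most three lines, so it is a $\Ga^2$-variety over $k$ by
  Lemma~\ref{lem:descent}. By (G2) and Lemma~\ref{lem:unipotent}, so is $S$.
\end{proof}

\section{A quartic surface of type $\tD5$}\label{sec:example}

We close with an example that is not needed for the proof. Let $Z$ be given by
the ideal $(w-u^3,u^5)$, in coordinates as in \eqref{eq:ideal}. The
corresponding surface has degree $4$ and type $\tD5$. Here $(m_p,n_p)=(3,5)$,
so \eqref{eq:contact} is an equality and the translations lift.

The cubics through $Z$ map the affine plane to $\PP^4$ by
\[
  (x,y)\mapsto(z_0:\dots:z_4)=(1:x:y:x^2:y^2-x^3).
\]
The closure of the image is the singular quartic
\[
  z_0z_3-z_1^2=z_0z_4+z_1z_3-z_2^2=0,
\]
whose only line is $\{z_0=z_1=z_2=0\}$. The sections $\sigma$, $x\sigma$ and
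$y\sigma$ correspond to $z_0$, $z_1$ and $z_2$.

The hyperplane $\{z_2=0\}$ cuts out the line and a twisted cubic, which gives
equality in Lemma~\ref{lem:bound}. The hyperplane $\{z_1=0\}$ cuts out the
doubled line and a conic. The reason is that the subgroup $\{x=0\}$ stabilises
the points of a one-dimensional orbit on the line. This shows why the subgroup
$H$ in that proof has to be chosen generally.

\begin{thebibliography}{DKM22}

\bibitem[Bri17]{Bri}
M.~Brion, \emph{Some structure theorems for algebraic groups}, in: Algebraic
groups: structure and actions, Proc. Sympos. Pure Math. \textbf{94}, Amer.
Math. Soc., 2017, 53--126.

\bibitem[CLT02]{CLT}
A.~Chambert-Loir and Yu.~Tschinkel, \emph{On the distribution of points of
  bounded height on equivariant compactifications of vector groups}, Invent.
Math. \textbf{148} (2002), 421--452.

\bibitem[CP21]{CP}
I.~Cheltsov and Yu.~Prokhorov, \emph{Del Pezzo surfaces with infinite
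  automorphism groups}, Algebr. Geom. \textbf{8} (2021), 319--357;
arXiv:2007.14202.

\bibitem[CT88]{CT}
D.~F.~Coray and M.~A.~Tsfasman, \emph{Arithmetic on singular Del Pezzo
  surfaces}, Proc. London Math. Soc. (3) \textbf{57} (1988), 25--87.

\bibitem[Dem80]{Dem}
M.~Demazure, \emph{Surfaces de Del Pezzo II--V}, in: S\'eminaire sur les
singularit\'es des surfaces, Lecture Notes in Math. \textbf{777}, Springer,
1980.

\bibitem[DKM22]{DKM}
A.~Dubouloz, T.~Kishimoto and P.~Montero, \emph{Del Pezzo quintics as
  equivariant compactifications of vector groups}, arXiv:2209.04152.

\bibitem[DL10]{DL}
U.~Derenthal and D.~Loughran, \emph{Singular del Pezzo surfaces that are
  equivariant compactifications}, J. Math. Sci. (N.Y.) \textbf{171} (2010),
714--724; arXiv:0910.2717.

\bibitem[FMT89]{FMT}
J.~Franke, Yu.~I.~Manin and Yu.~Tschinkel, \emph{Rational points of bounded
  height on Fano varieties}, Invent. Math. \textbf{95} (1989), 421--435.

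\bibitem[HT99]{HT}
B.~Hassett and Yu.~Tschinkel, \emph{Geometry of equivariant compactifications
  of $\Ga^n$}, Internat. Math. Res. Notices (1999), no.~22, 1211--1230.

\bibitem[MO67]{MO}
H.~Matsumura and F.~Oort, \emph{Representability of group functors, and
  automorphisms of algebraic schemes}, Invent. Math. \textbf{4} (1967), 1--25.

\bibitem[Mon16]{Mon}
P.~Mondal, \emph{Normal equivariant compactifications of $\Ga^2$ with Picard
  number one}, arXiv:1610.03563.

\bibitem[MS20]{MS}
G.~Martin and C.~Stadlmayr, \emph{Weak del Pezzo surfaces with global vector
  fields}, arXiv:2007.03665.

\bibitem[Per25]{Per}
A.~Perepechko, \emph{Additive actions on projective surfaces with a finite
  number of orbits}, arXiv:2508.07924.

\end{thebibliography}

\end{document}
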